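\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Finsler-Randers Cosmology: global dynamics and sharp bounds on the growth index at all redshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth index $\gamma$ of the Finsler-Randers (FR) cosmological model over the entire cosmic history, allowing for a scalar field with an arbitrary non-negative potential. For cold dark matter we prove that at every redshift $\gamma>(\frac{9}{16}\Omega_F+\frac{6}{11}\Omega_\phi)/(\Omega_F+\Omega_\phi)$, where $\Omega_F$ and $\Omega_\phi$ are the Finslerian and scalar field density parameters. No better bound in terms of $\Omega_\phi/\Omega_F$ exists. The known asymptotic value $9/16$ is itself a lower bound whenever $\Omega_\phi\le\frac{5}{32}\Omega_F^2$, and the constant $5/32$ is optimal. Without the scalar field we solve the growth equation by a series with positive coefficients which converges at all redshifts, and we prove that $\gamma$ increases strictly from $9/16$ to $2/3$. For $\Omega_m\ge1/4$ the value $9/14$ separates Dvali-Gabadadze-Porrati gravity from every FR model whose scalar field has non-positive pressure. We extend the lower bounds and the monotonicity to matter with pressure, where the published asymptotic formula has to be corrected. At the background level we show that, for a wide class of potentials, every solution with minimally coupled fluids tends to de Sitter space.
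\end{abstract}
\maketitle

\section{Introduction}

Finsler geometry lets the metric depend on direction as well as on position. It is therefore a natural setting in which to ask whether a small violation of Lorentz symmetry could drive the cosmic acceleration. The simplest example is the metric of Randers \cite{Randers}, from which Stavrinos, Kouretsis and Stathakopoulos \cite{SKS} obtained modified Friedmann equations. Basilakos \& Stavrinos \cite{BS} noticed that the resulting Finsler-Randers (FR) model has the Hubble function of the Dvali-Gabadadze-Porrati (DGP) braneworld \cite{DGP}. The two models must then be distinguished through the growth of structure, which is usually described by the index $\gamma$ in $d\ln\delta_m/d\ln a=\Omega_m^\gamma$.

Papagiannopoulos et al. \cite{P17} added a scalar field to the FR model and examined the critical points for two potentials. Using the method of Ref.~\cite{SBM}, they also expanded $\gamma$ to first order about $\Omega_m=1$. They found $\gamma_\infty=9/16$ for cold dark matter (see also \cite{BN}), against $11/16$ for DGP, and proposed extensions to matter with pressure and to a scalar field with a constant equation of state. A varying vacuum was treated later in Ref.~\cite{P20}. These analytic results are local: they hold near a critical point or at high redshift.

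More is known about the growth index in general. Wang \& Steinhardt \cite{WS} found its early value $3(1-w)/(5-6w)$ for smooth dark energy, and Linder \& Cahn \cite{LC} gave a linearized integral formula. Polarski et al. \cite{PSG} and Calderon et al. \cite{C19,C20} obtained the limits in the past and in the future, the latter being $2/3$ for a de Sitter end state. Calderon et al. also showed that $\gamma$ is monotonic provided that an implicitly defined auxiliary curve is monotonic. Growth at finite redshift has been explored numerically on the DGP background \cite{Lue,Gong} and for general quintessence \cite{MHH}. To our knowledge, sharp inequalities valid for all potentials and all redshifts have not been given.

In this article we derive such inequalities. For cold dark matter our main result is
\begin{equation}
\gamma>\frac{\frac{9}{16}\,\Omega_F+\frac{6}{11}\,\Omega_\phi}{\Omega_F+\Omega_\phi}
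\qquad\text{at every epoch and for every }V(\phi)\ge0, \label{main0}
\end{equation}
where $\Omega_F=1-\Omega_m-\Omega_\phi$ is the Finslerian share of the Friedmann equation. The bound is optimal for each value of $\Omega_\phi/\Omega_F$. As in Ref.~\cite{P17}, the sub-horizon growth equation is an assumption of the model; we do not derive it from the Finslerian field equations.

The article is arranged as follows. Section II presents the field equations and the two consistent ways of closing them. Section III treats the late-time dynamics. Section IV contains the growth analysis, first for cold matter, then for matter with pressure, and then with a scalar field. Section V gives our conclusions.

\section{Finsler-Randers theory}

The FR metric function is $F=\sqrt{a_{\mu\nu}y^\mu y^\nu}+u_\mu y^\mu$, with a weak vector field $u_\mu=(u_0,0,0,0)$. We set $8\pi G_N=1$ and write $\zeta=-Z_t=-\dot u_0>0$. For a spatially flat FLRW metric the field equations are \cite{SKS,P17}
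\[
\dot H+H^2-\tfrac34\zeta H=-\tfrac16(\rho+3p),\qquad
\dot H+3H^2-\tfrac{11}{4}\zeta H=\tfrac12(\rho-p),
\]
or equivalently
\begin{align}
H^2-\zeta H&=\tfrac13\rho, \label{F1}\\
\dot H&=-\tfrac12(\rho+p)-\tfrac14\zeta H. \label{F2}
\end{align}
We consider expanding solutions. The fluid consists of matter, with $\rho_m>0$ and constant $w_m=p_m/\rho_m>-1$, and a scalar field, with $\rho_\phi=\frac12\dot\phi^2+V$, $p_\phi=w_\phi\rho_\phi=\frac12\dot\phi^2-V$ and $V\ge0$. They obey
\begin{equation}
\dot\rho_m+3H(1+w_m)\rho_m=Q,\qquad \dot\rho_\phi+3H\dot\phi^2=-Q, \label{cons}
\end{equation}
where $Q=3\alpha_mH\rho_m$. In terms of $\Omega_m=\rho_m/3H^2$, $\Omega_\phi=\rho_\phi/3H^2$ and $\Omega_F=\zeta/H$, Eq.~(\ref{F1}) reads $\Omega_m+\Omega_\phi+\Omega_F=1$.

One cannot keep both field equations together with a constant $\zeta$ and ordinary matter. Indeed, if $\rho\ge0$ and $\rho+p\ge0$, then Eq.~(\ref{F1}) gives $H\ge\zeta$, while Eq.~(\ref{F2}) gives $H\le H(0)e^{-\zeta t/4}$. These conflict after a time $(4/\zeta)\ln[H(0)/\zeta]$. The phase space of Ref.~\cite{P17} uses both equations with constant $\zeta$, which explains why its de Sitter point $F_1$ has $\Omega_m=-1/(5+6w_m)$, a negative value for ordinary matter. If Eqs.~(\ref{cons}) are retained, there are two natural ways to proceed.

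\subsection{Finsler-Randers with constant anisotropy}

Here $\zeta$ is constant and the model is defined by Eqs.~(\ref{F1}) and (\ref{cons}), so that
\begin{equation}
H=\frac\zeta2+\sqrt{\frac{\zeta^2}{4}+\frac\rho3},\qquad
\dot H=\frac{\dot\rho}{3(2H-\zeta)}. \label{Hub}
\end{equation}
This is the Hubble function of Refs.~\cite{BS,P17}, on which the value $9/16$ rests. Unless stated otherwise, ``FR model'' refers to this case.

\subsection{Finsler-Randers with running anisotropy}

Alternatively, one keeps Eqs.~(\ref{F1})--(\ref{cons}) and lets them determine $\zeta(t)$. With $\rho_F=3\zeta H$ the field equations become $3H^2=\rho+\rho_F$ and $-2\dot H=\rho+p+\rho_F/6$. These are the equations of General Relativity with an extra fluid of equation of state $-5/6$, and so $\rho_F\propto a^{-1/2}$. The value $-5/6$ appears for the empty solution in Ref.~\cite{P20}. We return to this case in Section IV.D.

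\section{Dynamical Analysis}

In this section we assume that $V\ge0$ is of class $C^2$ on the real line, and that $V_{,\phi}$ and $V_{,\phi\phi}$ are bounded on each set $\{V\le c\}$. This covers non-negative polynomials and both potentials of Ref.~\cite{P17}. Critical points on the background (\ref{Hub}) were studied in the DGP context in Refs.~\cite{Quiros,Leyva}. To reach a global statement we adapt the energy argument which Rendall \cite{Rendall} used in General Relativity for potentials with a positive lower bound. The inequality $H\ge\zeta$ makes that lower bound unnecessary.

\subsection{Minimally coupled fluids}

Let $Q=0$, so that $\ddot\phi+3H\dot\phi+V_{,\phi}=0$, and put $K=\dot\phi^2/2$. We have
\begin{equation}
\dot\rho=-3H[(1+w_m)\rho_m+2K]\le-3\zeta[(1+w_m)\rho_m+2K]. \label{lyap}
\end{equation}
Hence $\rho_m$, $K$, $V$ and $H$ are bounded to the future and $|\phi|$ grows at most linearly, so the solution exists for all later times. By Eq.~(\ref{lyap}), $\rho_m$ and $K$ are integrable in time. Their derivatives,
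\begin{equation}
\dot\rho_m=-3H(1+w_m)\rho_m+Q,\qquad \dot K=-6HK-V_{,\phi}\dot\phi-Q, \label{Kdot}
\end{equation}
are bounded, and therefore $\rho_m\to0$ and $K\to0$. The decreasing function $\rho$ has a limit $V_*\ge0$, and Eq.~(\ref{Hub}) shows that \emph{every} solution approaches de Sitter space:
\begin{equation}
V\to V_*,\qquad H\to\frac\zeta2+\sqrt{\frac{\zeta^2}{4}+\frac{V_*}{3}},\qquad
w_{\rm tot}=-1-\frac{2\dot H}{3H^2}\to-1. \label{dS}
\end{equation}
Since $\dot\phi\to0$ and $d^3\phi/dt^3$ is bounded, we also have $\ddot\phi\to0$, and thus $V_{,\phi}\to0$. In particular:
\begin{itemize}
\item For $V=V_0e^{-\lambda\phi}$ with $\lambda\ne0$, all solutions have $V_*=0$ and $H\to\zeta$.
\item For $V=V_0\cosh^q(\beta\phi)$ with $\beta\neq0$, we have $V_*=V_0$ if $q>0$, and $V_*\in\{0,V_0\}$ if $q<0$.
\end{itemize}
The bounds $|d\phi/d\ln a|\le\sqrt6$ and $|d\rho_\phi/d\ln a|\le6\rho_\phi$ show that the solutions also extend back to $a\to0$.

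\subsection{Interaction of scalar field and matter}

For $\alpha_m\neq0$ the scalar field equation contains $Q/\dot\phi$, so we take $\dot\phi\ne0$ initially. Equations (\ref{lyap}) and (\ref{Kdot}) still hold. If $\alpha_m<0$, then $-Q$ has a positive lower bound on each finite time interval. Thus $\dot K>0$ whenever $K$ is small, $\dot\phi$ stays away from zero, and the solution exists for all later times. The argument above then gives Eq.~(\ref{dS}). If $\alpha_m>0$, a solution may end at $\dot\phi=0$, where the interaction is singular. Every solution which does not end in this way again satisfies Eq.~(\ref{dS}).

\section{Linear growth of matter perturbations}

Following Ref.~\cite{P17}, we set $Q=0$, treat the scalar field as smooth, and adopt the growth equation
\begin{equation}
\ddot\delta_m+2H\dot\delta_m=\tfrac12\mu\rho_m\delta_m,\qquad \mu=(1+w_m)(1+3w_m). \label{growth}
\end{equation}
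We take $0\le w_m<1/3$. The conditions of Section III on the derivatives of $V$ are no longer needed. We use only that $\rho_\phi(a)$ is non-negative, non-increasing and defined back to $a\to0$.

The growth rate $f=d\ln\delta_m/d\ln a$ obeys
\begin{equation}
\frac{df}{d\ln a}+f^2+\Big(2+\frac{d\ln H}{d\ln a}\Big)f=\frac32\mu\Omega_m. \label{feq}
\end{equation}
For $\Omega_m\equiv1$ the growing solution is $f=1+3w_m$. We therefore define the growth index by
\begin{equation}
f=(1+3w_m)\,\Omega_m^\gamma, \label{gdef}
\end{equation}
which is the usual definition when $w_m=0$. We introduce the variables
\[
\tau=\tfrac32(1+w_m)\ln a,\qquad \Omega_m=e^{-2\xi},\qquad \kappa=2\gamma-1,\qquad
\psi=\frac{f}{(1+3w_m)\sqrt{\Omega_m}}=e^{-\kappa\xi},
\]
and the constant $b=2(1+3w_m)/[3(1+w_m)]$, which lies in $[2/3,1)$. A prime denotes $d/d\tau$. Because $H\propto e^{\xi-\tau}$, the derivative $\xi'$ cancels from Eq.~(\ref{feq}), leaving
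\begin{equation}
\psi'=e^{-\xi}(1-b\psi^2)-(1-b)\psi. \label{psi}
\end{equation}
An equivalent form is
\begin{equation}
(\kappa\xi)'=R(\xi,\kappa),\qquad R(\xi,k)\equiv1-b-e^{-(1-k)\xi}+be^{-(1+k)\xi}. \label{Req}
\end{equation}
We now collect three tools.

\medskip\noindent\textbf{Growing mode and comparison.}
The right-hand side of Eq.~(\ref{psi}) is positive at $\psi=0$ and non-positive at $\psi=1$. The solutions with $\psi(-n)=0$ therefore increase with $n$ and converge to a solution with $0<\psi\le1$ at all times. We call it the growing mode, and $\gamma$ always refers to it.

We apply the classical method of sub- and supersolutions \cite{Walter}. Let $\chi\ge0$ be bounded and $C^1$ on $(-\infty,\tau_0]$, with defect $\mathcal E=\chi'-e^{-\xi}(1-b\chi^2)+(1-b)\chi$. Then
\[
(\chi-\psi)'=-A(\chi-\psi)+\mathcal E,\qquad A=1-b+be^{-\xi}(\chi+\psi)\ge1-b,
\]
and integration from $-\infty$ gives
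\begin{equation}
\chi(\tau_0)-\psi(\tau_0)=\int_{-\infty}^{\tau_0}\mathcal E(\tau)\exp\Big(-\int_\tau^{\tau_0}A\Big)d\tau. \label{duh}
\end{equation}
Taking $\mathcal E=0$ shows that the growing mode is the only solution which is bounded and non-negative in the past. Any solution with non-negative initial value approaches it at least as fast as $e^{-(1-b)\tau}$. Two rules also follow from Eq.~(\ref{duh}).
\begin{itemize}
\item[(C1)] Let $k(\tau)\ge0$. If $(k\xi)'<R(\xi,k)$ for all $\tau<\tau_0$, then $\kappa(\tau_0)>k(\tau_0)$. If $(k\xi)'>R(\xi,k)$ for all $\tau<\tau_0$, then $\kappa(\tau_0)<k(\tau_0)$.
\item[(C2)] If two histories satisfy $\xi_1\le\xi_2$ for $\tau\le\tau_0$, with equality at $\tau_0$, then their indices satisfy $\gamma_1(\tau_0)\le\gamma_2(\tau_0)$.
\end{itemize}
For (C1) take $\chi=e^{-k\xi}$, whose defect is $\chi[R-(k\xi)']$. For (C2) take $\chi=\psi_1$ in the second history; its defect is $(e^{-\xi_1}-e^{-\xi_2})(1-b\psi_1^2)\ge0$.

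\medskip\noindent\textbf{Properties of $R$.}
Define
\begin{equation}
m(k)=1-b-(1+b)k,\qquad \kappa_F=\frac{1-b}{2+b},\qquad \kappa_\Lambda=\frac{1-b}{3+b},\qquad
\ell_c=\frac{4b-1}{4(2+b)}\ge\frac5{32}.
\end{equation}
Then $m(\kappa_F)=\kappa_F$ and $m(\kappa_\Lambda)=2\kappa_\Lambda$. In terms of $w_m$, the corresponding indices and the constant $\ell_c$ are
\begin{equation}
\gamma_F=\frac{9(1+w_m)}{8(2+3w_m)},\qquad \gamma_\Lambda=\frac{6(1+w_m)}{11+15w_m},\qquad
\ell_c=\frac{5+21w_m}{16(2+3w_m)}. \label{consts}
\end{equation}
Let $\xi\ge0$ and $0<k\le1-b$, so that $k\le1/3$. The function
\[
J\equiv e^\xi\partial_\xi R=(1-k)e^{k\xi}-b(1+k)e^{-k\xi}
\]
equals $m(k)$ at $\xi=0$. By the inequality of arithmetic and geometric means, $\partial_\xi J\ge2k\sqrt{b(1-k^2)}>k$. On the other hand,
\begin{equation}
\partial_\xi(e^\xi\,{\rm sech}^2\xi)=e^\xi(1-2\tanh\xi)\,{\rm sech}^2\xi\le{\rm sech}^3\xi\le1,
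\qquad\text{so}\qquad e^\xi\,{\rm sech}^2\xi\le1+\xi. \label{sech}
\end{equation}
Put $G(\xi,k)=R(\xi,k)-k\tanh\xi$. Both $e^\xi\partial_\xi R$ and $e^\xi\partial_\xi G$ are then strictly increasing in $\xi$, while $R$ and $G$ vanish at $\xi=0$. This proves a sign rule.
\begin{itemize}
\item[(S)] If $G(\xi_0,k)\le0$ for some $0<\xi_0\le\infty$, then $G(\xi,k)<0$ for $0<\xi<\xi_0$. The same holds for $R$.
\end{itemize}
If in addition $k\le\kappa_F$, then $m(k)>0$, so $J>0$ and $\partial_\xi^2J=k^2J>0$. The initial slope of $J$ is $k[1+b-(1-b)k]\ge k(1+4\ell_c)$, with equality at $k=\kappa_F$. Hence
\begin{equation}
e^\xi\partial_\xi R\ge m(k)+k(1+4\ell_c)\xi\qquad(0<k\le\kappa_F). \label{Jlow}
\end{equation}
Together with Eq.~(\ref{sech}) this yields
\begin{equation}
G(\xi,\kappa_F)\ge4\ell_c\kappa_FI(\xi),\qquad I(\xi)\equiv\int_0^\xi se^{-s}ds\ge\tfrac12\xi^2e^{-\xi}. \label{Glow}
\end{equation}

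\medskip\noindent\textbf{Early and late times.}
Suppose that $\xi\le\epsilon\ll1$ up to time $\tau$. The constant $\chi=e^{-\epsilon}$ has $\mathcal E\le0$, so $\eta=\kappa\xi$ lies in $[0,\epsilon]$. By the mean value theorem, Eq.~(\ref{Req}) takes the form $\eta'=[1-b+O(\epsilon)]\xi-[1+b+O(\epsilon)]\eta$. Therefore
\begin{equation}
\kappa(\tau)=\int_0^\infty[1-b+O(\epsilon)]\,e^{-[1+b+O(\epsilon)]s}\,\frac{\xi(\tau-s)}{\xi(\tau)}\,ds, \label{early}
\end{equation}
with error terms which are uniform in the history. This is a controlled version of the formula of Ref.~\cite{LC}.

In the future $H$ decreases to a positive limit, so $\xi=\tau+O(1)$. The derivative $(e^{(1-b)\tau}\psi)'=e^{(1-b)\tau-\xi}(1-b\psi^2)$ is then positive and integrable. Thus $e^{(1-b)\tau}\psi$ has a positive limit and $\kappa\to1-b$. For every potential, therefore,
\begin{equation}
\gamma\to\frac{2}{3(1+w_m)}\qquad(a\to\infty), \label{late}
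\end{equation}
in agreement with Refs.~\cite{PSG,C19} when $w_m=0$.

\subsection{Finsler-Randers with cold dark matter}

Let $w_m=0$ and $\rho_\phi=0$, so that $b=2/3$. Equation (\ref{Hub}) gives $\xi'=(1-\Omega_m)/(1+\Omega_m)=\tanh\xi$. Writing $x=1-\Omega_m$, we obtain the following results.

\begin{itemize}
\item \textbf{Exact solution.} At all redshifts
\begin{equation}
f=1-\sum_{n\ge1}c_nx^n,\qquad c_1=\frac9{16},\quad c_2=\frac{177}{1408},\quad c_3=\frac{681}{11264}, \label{series}
\end{equation}
where, with $c_0=0$ and $d_j=2c_j-c_{j-1}$,
\begin{equation}
(3n+5)c_n=(3n-2)c_{n-1}+\sum_{j=1}^{n-1}d_jc_{n-j}\qquad(n\ge3). \label{rec}
\end{equation}
All $c_n$ with $n\geq1$ are positive and their sum is one. Consequently the truncation $f_M$ at order $M$ satisfies
\begin{equation}
c_{M+1}x^{M+1}<f_M-f<\Big(1-\sum_{n\le M}c_n\Big)x^{M+1}.
\end{equation}
\item \textbf{Comparison with DGP.} For $1/4\le\Omega_m<1$,
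\begin{equation}
\frac9{16}<\gamma^{(FR)}<\frac47,\qquad \gamma^{(DGP)}>\frac9{14}. \label{window}
\end{equation}
\end{itemize}

\noindent\emph{Proof of the exact solution.}
We have $dx/d\ln a=3x(1-x)/(2-x)$ and $2+d\ln H/d\ln a=(1+x)/(2-x)$. For $g=1-f$, Eq.~(\ref{feq}) becomes
\[
3x(1-x)\frac{dg}{dx}+(5-x)g=\frac92x-\frac32x^2+(2-x)g^2 .
\]
Matching powers of $x$ gives the coefficients in Eq.~(\ref{series}) and the recurrence (\ref{rec}).

We prove positivity by induction. Note that $d_1=9/8$, $d_2=-219/704$, $d_3=-27/5632$, $c_1<5c_2$ and $c_2<3c_3$. Let $n\ge4$, and suppose that $c_1,\dots,c_{n-1}>0$ and that $d_j\ge0$ for $4\le j<n$. Then $c_{n-2}\le3c_{n-1}$ and $c_{n-3}\le15c_{n-1}$. The sum in Eq.~(\ref{rec}) is therefore at least $(d_1+3d_2+15d_3)c_{n-1}>0$. It follows that
\[
c_n>\frac{3n-2}{3n+5}\,c_{n-1}>\frac12c_{n-1},
\]
so $c_n>0$ and $d_n>0$, which closes the induction.

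In the variable $x$, the linear equation (\ref{growth}) has finite singular points only at $0$, $1$ and $2$. The point $x=0$ is regular singular, with exponents $2/3$ and $-1$. The Frobenius solution with exponent $2/3$ has $f\to1$, so it is the growing mode, and it does not vanish for $0<x<1$. Hence $g$ is analytic at each point of $[0,1)$. Pringsheim's theorem \cite{FS} states that a power series with non-negative coefficients and finite radius of convergence $r$ is singular at $x=r$. The radius is therefore at least one. Finally, $0<f\le\sqrt{\Omega_m}\to0$ as $x\to1$, so $\sum c_n=1$ by monotone convergence. \hfill$\square$

\medskip
As a check, the first two terms give $\gamma=\frac9{16}+\frac{15}{5632}x+O(x^2)$, which is the expansion found in Ref.~\cite{P17}.

\medskip\noindent\emph{Proof of Eq.~(\ref{window}).}
The range is $0<\xi\le\ln2$, in which $T\equiv\tanh\xi\le3/5$. The bound $\gamma^{(FR)}>9/16$ follows from Eq.~(\ref{Glow}) and (C1). Next,
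\begin{equation}
R(\ln2,k)=\frac13-\frac{2^k}{2}+\frac{2^{-k}}{3}. \label{Rln2}
\end{equation}
Since $2^{1/7}>1.104$, we get $G(\ln2,1/7)=R(\ln2,1/7)-3/35<-0.002$. Rules (S) and (C1) then give $\kappa<1/7$, that is, $\gamma^{(FR)}<4/7$.

The DGP model has the same background, but $\mu=(2+4\Omega_m^2)/(3+3\Omega_m^2)=1-\frac13\tanh2\xi$ \cite{Lue,Gong}. The factor $1-b\psi^2$ in Eq.~(\ref{psi}) becomes $\mu-b\psi^2$. Rule (C1) holds as before, with $R$ replaced by $R+\frac13e^{-(1-k)\xi}\tanh2\xi$. We take $k=2/7$, which corresponds to $\gamma=9/14$. After multiplication by $e^{5\xi/7}$, it suffices to show that
\[
W(\xi)=e^{5\xi/7}\Big(\frac13-\frac27T\Big)-1+\frac23e^{-4\xi/7}+\frac13\tanh2\xi
\]
is positive on $(0,\ln2]$. Differentiating twice,
\[
\frac{d^2W}{d\xi^2}=e^{5\xi/7}\Big[-\frac5{21}+T\Big(\frac{146}{343}+\frac{20}{49}T-\frac47T^2\Big)\Big]
+\frac{32}{147}e^{-4\xi/7}-\frac{16T(1-T^2)^2}{3(1+T^2)^3}.
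\]
The quadratic in round brackets is at most $171/343<1/2$, and $32/147<5/21$. Put $r=2^{2/7}$, so that $1.218<r<1.22$. In our range $\frac12e^{5\xi/7}\le1/r<0.83$, while $16(1-T^2)^2/[3(1+T^2)^3]>0.86$. Thus $W$ is concave. Since $W(0)=0$ and
\[
\frac r2\,W(\ln2)=\frac13-\frac{6r}{17}+\frac1{3r}-\frac6{35}>0.004,
\]
$W$ is positive on the whole interval. \hfill$\square$

\subsection{Finsler-Randers with collisional matter}

Now let $0\le w_m<1/3$, still with $\rho_\phi=0$. Again $\xi'=\tanh\xi$, so Eq.~(\ref{Req}) reads $\xi\kappa'=G(\xi,\kappa)$.

\begin{itemize}
\item \textbf{Monotonicity.} The growth index increases strictly with time, and its range is exactly
\begin{equation}
\frac{9(1+w_m)}{8(2+3w_m)}<\gamma<\frac{2}{3(1+w_m)}. \label{range}
\end{equation}
\end{itemize}

\noindent\emph{Proof.}
Equation (\ref{Glow}) and (C1) give $\kappa>\kappa_F$. Since $G(\infty,1-b)=0$, rules (S) and (C1) give $\kappa<1-b$. Suppose that $\kappa'(\tau_0)\le0$ at some time, and put $k=\kappa(\tau_0)$. Then $G(\xi(\tau_0),k)\le0$, so by (S) we have $G(\xi(\tau),k)<0$ at all earlier times. Rule (C1) now gives $\kappa(\tau_0)<k$, a contradiction. Hence $\kappa'>0$.

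In the past $\xi\sim\sinh\xi\propto e^\tau$, and Eq.~(\ref{early}) gives $\kappa\to\kappa_F$. The future limit is Eq.~(\ref{late}). \hfill$\square$

\medskip
At $w_m=1/3$ both ends of the range equal $1/2$. This agrees with the exact solution $\psi\equiv1$ of Eq.~(\ref{psi}) for $b=1$.

The lower end of Eq.~(\ref{range}) replaces the value $9(1+w_m)(1+2w_m)/\{2[8+3w_m(5+3w_m)]\}$ of Ref.~\cite{P17}. That value comes from an expansion of $f=\Omega_m^\gamma$ which presupposes $f\to1$. In fact $f\to1+3w_m$, so $\ln f/\ln\Omega_m$ diverges in the past whenever $w_m>0$. A finite index requires the normalization (\ref{gdef}).

\subsection{Finsler-Randers with collisional matter and scalar field}

We now allow any potential $V\ge0$, with $0\le w_m<1/3$. The constants are those of Eq.~(\ref{consts}), and all density parameters are evaluated at the same epoch $a_0$ as $\gamma$.

\begin{itemize}
\item[(a)] \textbf{Universal bound.} At every epoch
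\begin{equation}
\gamma>\frac{\gamma_F\Omega_F+\gamma_\Lambda\Omega_\phi}{\Omega_F+\Omega_\phi}. \label{main}
\end{equation}
For each value of $\Omega_\phi/\Omega_F$, the right-hand side is the infimum of $\gamma$ over all potentials and epochs.
\item[(b)] \textbf{Threshold.} If $\Omega_\phi\le\ell_c\Omega_F^2$, then $\gamma>\gamma_F$. This fails for every constant larger than $\ell_c$.
\item[(c)] \textbf{Attainable values.} Fix $\Omega_m$ and $\Omega_\phi$, and let $\Gamma_w$ be the index of the history with constant $w_\phi=w$. The histories with $w_\phi\le w_+$ for $a\le a_0$, where $-1\le w_+\le1$, produce exactly the values $\Gamma_{-1}\le\gamma\le\Gamma_{w_+}$.
\item[(d)] \textbf{Separation from DGP.} Let $w_m=0$, and let $p_\phi\le0$ for $a\le a_0$. If $\Omega_m\ge1/4$, then $6/11<\gamma<9/14<\gamma^{(DGP)}$.
\item[(e)] \textbf{Asymptotic value.} If $w_\phi\to w_i<w_m$ as $a\to0$, then $\gamma$ tends in the past to
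\begin{equation}
\gamma_\infty=\max\left\{\frac{9(1+w_m)}{8(2+3w_m)},\ \frac{3(1+2w_m-w_i)}{5+15w_m-6w_i}\right\}. \label{ginf}
\end{equation}
\end{itemize}

We begin with (c), because it reduces (a) and (b) to the case of a constant potential.

\medskip\noindent\emph{Proof of (c).}
Fix $\zeta$, $\rho_m(a_0)$ and $\rho_\phi(a_0)$. For $a\le a_0$ we have
\[
\rho_\phi(a_0)\le\rho_\phi(a)\le\rho_\phi(a_0)(a/a_0)^{-3(1+w_+)}.
\]
By Eq.~(\ref{Hub}), $H$ and hence $\xi$ increase with $\rho_\phi$ at fixed $a$. Rule (C2) gives the two inequalities. A history with constant $w\in[-1,1]$ is realized by $\dot\phi^2=(1+w)\rho_\phi$ and $V=\frac12(1-w)\rho_\phi\ge0$, which define a potential on the range traversed by the field. By Eq.~(\ref{duh}) and dominated convergence, $\Gamma_w$ is continuous in $w$, so all intermediate values occur. \hfill$\square$

\medskip\noindent\emph{Proof of (a).}
By (c) with $w_+=1$, we may take $\rho_\phi$ constant. Put
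\[
\theta=\frac{\Omega_\phi}{\Omega_F+\Omega_\phi},\qquad D=2-\Omega_F=1+\Omega_m+\Omega_\phi .
\]
Equation (\ref{Hub}) gives $H'/H=-2\Omega_m/D$, and $\theta/(1-\theta)$ is proportional to $1/H$. Therefore
\begin{equation}
\xi'=1-\frac{2\Omega_m}{D}=\frac{(1+\theta)(1-\Omega_m)}{D},\qquad
\theta'=\frac{2\Omega_m\theta(1-\theta)}{D}. \label{bg}
\end{equation}
We apply (C1) to $k=(1-\theta)\kappa_F+\theta\kappa_\Lambda$. Let
\[
\Delta=\kappa_F-\kappa_\Lambda=\frac{\kappa_\Lambda}{2+b}\le\frac38\kappa_\Lambda .
\]
Since $m(k)$ is affine in $k$, we have $m\equiv m(k)=(1-\theta)\kappa_F+2\theta\kappa_\Lambda$, and so
\begin{equation}
(1+\theta)k=m+\theta(1-\theta)\Delta. \label{ident}
\end{equation}
Equations (\ref{bg}) and (\ref{ident}) give
\begin{equation}
(k\xi)'=m\,\frac{1-\Omega_m}{D}+\Delta\,\theta(1-\theta)\,\frac{1-e^{-2\xi}-2\xi e^{-2\xi}}{D}. \label{split}
\end{equation}
The numerator of the last fraction equals $4\int_0^\xi se^{-2s}ds\le4I(\xi)$. As $D\ge1$ and $\theta(1-\theta)\le1/4$, the second term of Eq.~(\ref{split}) is at most $\frac38\kappa_\Lambda I(\xi)$.

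For the first term we write $T=\tanh\xi$ and use convexity in $\theta$:
\[
\frac{1-\Omega_m}{D}=\frac{T}{1+\theta T}\le S\equiv(1-\theta)\tanh\xi+\frac\theta2\,(1-e^{-2\xi}).
\]
Now regard $R-mS$ as a function of $\xi$ at fixed $\theta$; it vanishes at $\xi=0$. Equation (\ref{sech}) gives $e^\xi\partial_\xi S\le1+(1-\theta)\xi$, and Eq.~(\ref{ident}) gives $(1-\theta)m\le k$. With Eq.~(\ref{Jlow}) we find
\[
e^\xi\partial_\xi(R-mS)\ge[k(1+4\ell_c)-(1-\theta)m]\,\xi\ge4\ell_ck\,\xi\ge\tfrac58\kappa_\Lambda\xi .
\]
Thus $R-mS\ge\frac58\kappa_\Lambda I(\xi)$. Combining the two estimates,
\[
R(\xi,k)-(k\xi)'\ge\tfrac14\kappa_\Lambda I(\xi)>0,
\]
and (C1) proves Eq.~(\ref{main}).

To see that the bound is optimal, consider constant potentials and epochs $\tau_0$ for which $\theta(\tau_0)=\theta_0$ is fixed and $\epsilon=\xi(\tau_0)\to0$. Since $H\propto e^{\xi-\tau}$, $\Omega_F\propto H^{-1}$ and $\Omega_\phi\propto H^{-2}$, we have, uniformly in $s\ge0$,
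\[
\frac{\xi(\tau_0-s)}{\xi(\tau_0)}=[1+O(\epsilon)]\,[(1-\theta_0)e^{-s}+\theta_0e^{-2s}].
\]
Equation (\ref{early}) then gives $\kappa(\tau_0)\to(1-\theta_0)\kappa_F+\theta_0\kappa_\Lambda$. \hfill$\square$

\medskip\noindent\emph{Proof of (b).}
Again we may take $\rho_\phi$ constant. Then $\ell=\Omega_\phi/\Omega_F^2=\rho_\phi/3\zeta^2$ is constant as well. Using $\Omega_F\le1-\Omega_m$ in Eq.~(\ref{bg}), we get
\[
\xi'-\tanh\xi=\frac{2\Omega_m\Omega_\phi}{(1+\Omega_m)D}\le2\ell e^{-2\xi}\tanh^2\xi\le2\ell\xi^2e^{-2\xi}.
\]
For $\ell\le\ell_c$, Eq.~(\ref{Glow}) then gives
\[
R(\xi,\kappa_F)-\kappa_F\xi'\ge2\kappa_F\xi^2(\ell_ce^{-\xi}-\ell e^{-2\xi})>0,
\]
and so $\kappa>\kappa_F$ by (C1).

For small $\xi$ we have $G(\xi,\kappa_F)=2\ell_c\kappa_F\xi^2+O(\xi^3)$ and $\xi'-\tanh\xi=2\ell\xi^2+O(\xi^3)$. If $\ell>\ell_c$, then $R(\xi,\kappa_F)-\kappa_F\xi'$ is negative at all sufficiently early times, and (C1) gives $\kappa<\kappa_F$ at those times. \hfill$\square$

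\medskip\noindent\emph{Proof of (d).}
For $w_m=0$ and $w_\phi\le0$, Eq.~(\ref{Hub}) gives
\[
\xi'=1-\frac{2[\Omega_m+(1+w_\phi)\Omega_\phi]}{2-\Omega_F}\ge\frac{\Omega_F}{2-\Omega_F}>0 .
\]
Hence $\xi<\ln2$ at all earlier times. Since $2^{2/7}>1.218$, Eq.~(\ref{Rln2}) gives $R(\ln2,2/7)<-0.001$. By (S), $R(\xi,2/7)<0<\frac27\xi'$ throughout the past, and (C1) yields $\gamma<9/14$. The other two inequalities follow from (a) and Eq.~(\ref{window}). \hfill$\square$

\medskip\noindent\emph{Proof of (e).}
The logarithmic $\tau$-derivative of $\rho_\phi/\rho_m$ tends to $\sigma_\phi=2(w_m-w_i)/(1+w_m)>0$. Hence $\Omega_m\to1$ and $2\xi\sim X\equiv Ce^\tau+\rho_\phi/\rho_m$, where $C>0$ is a constant. The term which decays more slowly dominates, so $X'/X\to\sigma=\min\{1,\sigma_\phi\}$. In particular $X$ is increasing at early times, and dominated convergence in Eq.~(\ref{early}) gives $\kappa\to(1-b)/(1+b+\sigma)$. This is Eq.~(\ref{ginf}). \hfill$\square$

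\medskip
For $w_m=0$ the second entry of Eq.~(\ref{ginf}) is the value of Wang \& Steinhardt \cite{WS}. The scalar field therefore shifts $\gamma_\infty$ away from $9/16$ precisely when $w_i>-1/2$. Equation (\ref{ginf}) replaces the expression of Ref.~\cite{P17}, which contains an unevaluated limit $c_\phi$.

The proof of (a) also applies when $\zeta=0$, with $\theta\equiv1$. It shows that in General Relativity the growing mode of cold matter has $\gamma>6/11$ for every smooth quintessence field with $V\ge0$.

\subsection{Finsler-Randers with running anisotropy}

In the model of Section II.B we have $\rho_F/\rho_m\propto e^{\sigma\tau}$, with $\sigma=(5+6w_m)/[3(1+w_m)]<2$. Define $\tilde\kappa_F=(1-b)/(1+b+\sigma)$, which corresponds to
\begin{equation}
\tilde\gamma_F=\frac{11+12w_m}{10(2+3w_m)}.
\end{equation}
By Eq.~(\ref{early}), this is the early value of the index when $\rho_\phi=0$. For cold matter it equals $11/20$.

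\begin{itemize}
\item Statement (a) remains true, including its optimality, with $\tilde\gamma_F$ in place of $\gamma_F$.
\end{itemize}

\noindent\emph{Proof.}
Rule (C2) again reduces the problem to constant $\rho_\phi$. In that case
\[
\xi'=\tfrac12(1-e^{-2\xi})[\sigma(1-\theta)+2\theta],\qquad \theta'=(2-\sigma)\theta(1-\theta).
\]
For $k=(1-\theta)\tilde\kappa_F+\theta\kappa_\Lambda$ we have $k\le\kappa_F$ and $m=(1-\theta)\sigma\tilde\kappa_F+2\theta\kappa_\Lambda$. It follows that
\[
(k\xi)'=\frac m2(1-e^{-2\xi})+(2-\sigma)(\tilde\kappa_F-\kappa_\Lambda)\,\theta(1-\theta)\Big[\frac{1-e^{-2\xi}}2-\xi\Big].
\]
The square bracket is negative, so $(k\xi)'<m(1-e^{-\xi})\le R(\xi,k)$, where the last step uses Eq.~(\ref{Jlow}). Rule (C1) gives the bound. Optimality follows as in (a), with $e^{-\sigma s}$ in place of $e^{-s}$. \hfill$\square$

\medskip
The constants found in this section are listed in Table~\ref{tab}.

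\begin{table}[ht]
\caption{Constants which govern the growth index in Finsler-Randers cosmology.}
\label{tab}
\begin{tabular}{lcc}\hline\hline
\textbf{Quantity} & $0\le w_m<1/3$ & \textbf{Cold matter}\\\hline
Coefficient of $\Omega_F$ in the bound, constant $\zeta$ & $9(1+w_m)/(16+24w_m)$ & $9/16$\\
Coefficient of $\Omega_F$ in the bound, running $\zeta$ & $(11+12w_m)/(20+30w_m)$ & $11/20$\\
Coefficient of $\Omega_\phi$ in the bound & $6(1+w_m)/(11+15w_m)$ & $6/11$\\
Threshold for $\Omega_\phi/\Omega_F^2$, constant $\zeta$ & $(5+21w_m)/(32+48w_m)$ & $5/32$\\
Future limit of $\gamma$, constant $\zeta$ & $2/(3+3w_m)$ & $2/3$\\\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

We have given a global treatment of the FR cosmological model. At the background level, a constant anisotropy cannot be combined indefinitely with both field equations and the weak energy condition. For the Hubble function used in growth studies, and for a wide class of potentials, every solution with minimally coupled fluids tends to de Sitter space with non-negative energy densities.

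At the perturbation level we have replaced the high-redshift expansion of the growth index by statements which hold at every epoch. For cold matter without a scalar field, the growth rate is given by the convergent series (\ref{series}) with two-sided error bounds, and the index rises strictly from $9/16$ to $2/3$. With an arbitrary non-negative potential the index obeys the optimal bound (\ref{main0}), and it stays above $9/16$ whenever $\Omega_\phi\le\frac5{32}\Omega_F^2$. No scalar field with non-positive pressure can make the FR index reach the DGP one while $\Omega_m\ge1/4$. The lower bounds and the monotonicity extend to $0\le w_m<1/3$ once the growth rate is correctly normalized.

These results concern the growing mode of Eq.~(\ref{growth}), with a smooth scalar field and no interaction in the dark sector. Within that framework, a measured violation of Eq.~(\ref{main0}) would exclude all non-negative potentials at once. Deriving Eq.~(\ref{growth}) from a full Finslerian perturbation theory is a separate problem, which we have not addressed.

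\end{document}
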